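\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Submodular Maximization with Nearly-optimal Approximation\\ and Adaptivity via Greedy with Stale Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ene and Nguy\~{\^{e}}n: under a cardinality constraint, a monotone submodular function can be maximized to within a factor $1 - 1/e - \eps$, with high probability, using $O(\log{n}/\eps^2)$ adaptive rounds and nearly-linear time. Our algorithm is Greedy with rounded marginal gains and random tie-breaking, except that it recomputes the gains only at evenly spaced steps. Earlier algorithms test a batch of elements, or search for its size, before adding it, and ours does neither. The analysis is the classical Greedy recurrence with an error term, which we bound by one telescoping sum. The only tail bound we use is Markov's inequality.
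\end{abstract}

\section{Introduction}

Many selection tasks in optimization and machine learning ask for $k$ out of $n$ elements that maximize a monotone submodular function. For this problem, the Greedy algorithm achieves a $1 - 1/e$ approximation \cite{NWF78}, and no algorithm making polynomially many value queries does better \cite{NW78}. However, Greedy has to wait for fresh answers from the oracle before each of its $k$ choices. Balkanski and Singer proposed the following measure of this cost.

\begin{definition}[\cite{BS18}]
An algorithm is {\bf $r$-adaptive} if its queries to $f$ can be arranged in $r$ rounds of polynomially many queries, so that each query depends only on the algorithm's random choices and on answers from earlier rounds.
\end{definition}

They obtained a $1/3 - \eps$ approximation in logarithmically many rounds, and they proved that a constant approximation needs $\Omega(\log{n}/\log\log{n})$ rounds. The approximation was then raised to $1 - 1/e - \eps$ in three independent works \cite{EN19,BRS19a,FMZ19}, and other algorithms followed \cite{CQ19,BRS19b,BBS20,CDK21}. All of these algorithms add many elements at once. Since the elements of a batch may be redundant with one another, they all spend queries on deciding whether a batch is safe to add, or how large it may be. This step is responsible for much of their analysis, and it prompts the question:

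\begin{center}
\emph{Does a batch need to be checked at all?}
\end{center}

We show that it does not. The result is a self-contained proof of the main theorem of \cite{EN19}, with an explicit running time.

\begin{theorem}
\label{thm:main}
Let $\eps > 0$, and let $c \geq 1$ be any constant. There is a randomized $O(\log{n}/\eps^2)$-adaptive algorithm for monotone submodular maximization under a cardinality constraint whose output is a $1 - 1/e - \eps$ approximation with probability at least $1 - n^{-c}$. In every execution, it uses $O(n \log^3{n}/\eps^3)$ function evaluations and additional time.
\end{theorem}

{\bf Comparison to earlier proofs.}
The algorithms of \cite{EN19,BRS19a} estimate expectations over random sets in order to choose between adding a set and discarding elements. Their proofs need concentration bounds, and an argument that discarding preserves most of the optimal value. The algorithms of \cite{FMZ19,CQ19} work with a threshold on the marginal gains and search for the largest safe step, again using estimates obtained by sampling.

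The shortest earlier argument we know of is adaptive sequencing \cite{BRS19b,BBS20}, which draws a random sequence of candidates and adds its longest safe prefix. Its basic form evaluates every candidate against every prefix, which takes on the order of $nk$ queries and so does not give Theorem~\ref{thm:main}. The nearly-linear versions need further ideas. In \cite{BBS20}, the prefix is found by sampling and binary search, at the price of extra rounds and a lower bound on $k$. In \cite{CDK21}, prefixes of geometrically growing lengths are tested, and a probabilistic argument shows that enough rounds discard many candidates.

Our proof has no estimation, no search over prefixes or step sizes, and no failure event within a run. The number of rounds is fixed in advance. We do not match the $O(n\,\mathrm{poly}(1/\eps))$ expected query bounds of \cite{FMZ19,CDK21}, which go beyond the theorem of \cite{EN19}.

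\subsection{Our techniques}

Cap the marginal gains at about $f(\OPT)/k$, and round them down to one of $O(1/\eps)$ levels. Greedy loses little if it picks any element of the highest nonempty level, so we let it pick a uniformly random one. To save rounds, we keep drawing from the same pool for about $k/T$ steps before recomputing the gains, where $T$ is the number of rounds we can afford.

During these steps, some elements of the pool become \emph{stale}: their gains drop below the level of the pool. A draw is stale with probability equal to the stale fraction of the pool, and this fraction may well be close to $1$. The key observation is that, by submodularity, a stale element never returns to its level. Thus a round can hurt us only to the extent that it shrinks the pool. The fractions lost by a shrinking set of at most $n$ elements add up to at most $1 + \frac12 + \dots + \frac1n$. Summing over the levels, we waste $O(\log{n}/\eps)$ rounds' worth of draws in expectation. For $T = \Theta(\log{n}/\eps^2)$, this is an $O(\eps)$ fraction of the budget.

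\medskip\noindent
{\bf Related ideas.} Discretized thresholds for Greedy come from \cite{BV14}, and batches of a fixed size appear in \cite{BS18,EN19,BRS19a}. Sampling at random from the elements above a threshold, and measuring progress by how many of them remain, is the approach of \cite{FMZ19,CQ19,BRS19b}. In particular, Lemma~\ref{lem:draw} is a form of the one-step estimate of \cite{BRS19b}, where the algorithm itself keeps the stale fraction below $\eps$. Sampling without checks was used for parallel set cover in \cite{DDLM24}, with geometrically increasing sampling probabilities. Harmonic sums are familiar from the analysis of greedy set cover \cite{Joh74,Lov75}, and guessing the optimal value and repeating in parallel are standard. What is new here, to our knowledge, is that the stale fraction can be left uncontrolled and amortized over the whole run (Lemma~\ref{lem:stale}).

\subsection{Preliminaries and notation}

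Throughout, $V$ is a ground set of size $n \geq 2$ and $1 \leq k \leq n$. The function $f \colon 2^V \to \R_{\geq 0}$ is monotone and submodular. Writing $f(u | S) = f(S \cup \{u\}) - f(S)$, this means that
\begin{equation}
\label{eq:submod}
f(u | A) \geq f(u | B) \geq 0 \qquad \text{for all } A \subseteq B \subseteq V \text{ and } u \in V.
\end{equation}
Let $\OPT$ maximize $f$ over the sets of size at most $k$. By monotonicity, we may take $|\OPT| = k$. For every set $S$, (\ref{eq:submod}) gives $f(\OPT) \leq f(S \cup \OPT) \leq f(S) + \sum_{u \in \OPT} f(u | S)$, and hence
\begin{equation}
\label{eq:greedy}
\max_{u \in V} f(u | S) \geq \frac{f(\OPT) - f(S)}{k}.
\end{equation}

We write $H_a = \sum_{s = 1}^a 1/s$, with $H_0 = 0$. An oracle call, an arithmetic operation, and the choice of a random index each count as one step. We assume that $1/n \leq \eps < 1 - 1/e$. For larger $\eps$, any feasible set will do. For smaller $\eps$, Greedy itself satisfies Theorem~\ref{thm:main}, since $k < 1/\eps$.

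\section{Submodular Maximization Algorithm}

\begin{algorithm}[h]
\caption{Greedy with stale marginals, given $f$, $k$, $\eps$, and a guess $M > 0$ for $f(\OPT)$.}
\label{alg}
\begin{algorithmic}[1]
\State $L = \lceil 5/\eps \rceil$, \quad $T = \lceil L^2 H_n \rceil$, \quad $\ell = \lceil k/T \rceil$, \quad $\delta = M/(Lk)$
\State For $A \subseteq V$, write $U_j(A) = \{u \in V \colon f(u | A) \geq j\delta\}$
\State $S \gets \emptyset$
\For{$t = 1, \dots, \lceil k/\ell \rceil$}
  \State Evaluate $f(u | S)$ for all $u \in V$ \Comment{One round of queries}
  \State Let $j$ be the largest index in $\{0, 1, \dots, L\}$ with $U_j(S) \neq \emptyset$
  \State Draw $\min\{\ell,\, k - (t - 1)\ell\}$ independent uniformly random elements of $U_j(S)$
  \State Add all of them to $S$
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} describes a single run, which we analyze for a guess satisfying $f(\OPT) \leq M \leq 2f(\OPT)$. The full algorithm performs several runs in parallel for each of $O(\log{n})$ guesses, and keeps the best solution.

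We call $j$ the \emph{level} of an iteration, and $U_j(S)$ its \emph{pool}. The level is well defined because $U_0(A) = V$ for every $A$. By (\ref{eq:submod}), each set $U_j(A)$ can only shrink as $A$ grows. A run makes exactly $k$ draws, so its output is feasible. The draws are made with replacement, and a repeated element simply has gain $0$.

\subsection{The analysis of Algorithm~\ref{alg}}

Let $u_1, \dots, u_k$ be the draws in order, and let $S_i = \{u_1, \dots, u_i\}$, with $S_0 = \emptyset$. Suppose that draw $i$ belongs to an iteration that has level $j$ and begins with the solution $B$. Then $B \subseteq S_{i-1}$, so $U_j(S_{i-1}) \subseteq U_j(B)$. We define the \emph{stale fraction} at draw $i$ by
\[ \rho_i = 1 - \frac{|U_j(S_{i-1})|}{|U_j(B)|} \in [0, 1]. \]
Note that $B$, $j$, and $\rho_i$ are determined by $u_1, \dots, u_{i-1}$.

We first show that each draw gains as much as the analysis of Greedy requires, up to one error from rounding and one from staleness.

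\begin{lemma}
\label{lem:draw}
If $M \geq f(\OPT)$, then for every $i \in \{1, \dots, k\}$,
\[ \E\big[f(S_i) - f(S_{i-1}) \;\big|\; u_1, \dots, u_{i-1}\big] \geq \frac{f(\OPT) - f(S_{i-1})}{k} - \frac{M}{k}\left(\frac{1}{L} + \rho_i\right). \]
\end{lemma}
\begin{proof}
Fix $u_1, \dots, u_{i-1}$, let $B$ and $j$ be as above, and let $g = (f(\OPT) - f(S_{i-1}))/k$. We claim that $j\delta \geq g - \delta$. If $j = L$, then $j\delta = M/k \geq g$. If $j < L$, then $U_{j+1}(B)$ is empty, and so is its subset $U_{j+1}(S_{i-1})$. In this case, (\ref{eq:greedy}) gives $(j + 1)\delta > g$.

The element $u_i$ is uniform in $U_j(B)$. With probability $1 - \rho_i$, it lies in $U_j(S_{i-1})$ and gains at least $j\delta$. Otherwise it gains at least $0$. Since $j\delta \leq M/k$, the expected gain is at least
\[ (1 - \rho_i)\, j\delta \geq g - \delta - \rho_i \frac{M}{k} = g - \frac{M}{k}\left(\frac{1}{L} + \rho_i\right). \qedhere \]
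\end{proof}

Next, we bound the total staleness. This bound holds regardless of the random choices.

\begin{lemma}
\label{lem:stale}
In every execution, $\sum_{i = 1}^k \rho_i \leq k/L$.
\end{lemma}
\begin{proof}
Define the potential
\[ \Phi(A) = \sum_{j = 1}^L H_{|U_j(A)|}. \]
We have $0 \leq \Phi(A) \leq L H_n$, and no term of the sum increases when $A$ grows.

Consider an iteration of level $j$ that takes the solution from $B$ to $B'$. We claim that each of its draws has $\rho_i \leq \Phi(B) - \Phi(B')$. If $j = 0$, then $\rho_i = 0$ and the claim holds. If $j \geq 1$, let $a = |U_j(B)|$ and $a' = |U_j(B')|$. Since $S_{i-1} \subseteq B'$, we have $|U_j(S_{i-1})| \geq a'$, and so
\[ \rho_i \leq \frac{a - a'}{a} \leq \sum_{s = a' + 1}^{a} \frac{1}{s} = H_a - H_{a'} \leq \Phi(B) - \Phi(B'). \]

The first draw of the iteration has $S_{i-1} = B$, and thus $\rho_i = 0$. There are at most $\ell - 1 \leq k/T$ other draws, so the iteration contributes at most $\frac{k}{T}(\Phi(B) - \Phi(B'))$ to the sum. These bounds telescope over the iterations, to a total of at most $\frac{k}{T} \cdot L H_n \leq k/L$.
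\end{proof}

The usual Greedy recurrence now gives the approximation in expectation.

\begin{lemma}
\label{lem:approx}
If $f(\OPT) \leq M \leq 2f(\OPT)$, then $\E[f(\OPT) - f(S_k)] \leq (1/e + 4/L) f(\OPT)$.
\end{lemma}
\begin{proof}
Let $d_i = \E[f(\OPT) - f(S_i)]$. Taking expectations in Lemma~\ref{lem:draw} gives
\[ d_i \leq \left(1 - \frac{1}{k}\right) d_{i-1} + \frac{M}{k}\left(\frac{1}{L} + \E[\rho_i]\right). \]
The error terms are non-negative and $d_0 \leq f(\OPT)$. Unrolling the recurrence and applying Lemma~\ref{lem:stale}, we obtain
\[ d_k \leq \left(1 - \frac{1}{k}\right)^k f(\OPT) + \frac{M}{L} + \frac{M}{k} \E\left[\sum_{i = 1}^k \rho_i\right] \leq \frac{f(\OPT)}{e} + \frac{2M}{L} \leq \left(\frac{1}{e} + \frac{4}{L}\right) f(\OPT). \qedhere \]
\end{proof}

It remains to supply the guess, raise the success probability, and count the cost.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
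In one round, compute $M_0 = \max_{u \in V} f(\{u\})$. By (\ref{eq:submod}) and $f(\emptyset) \geq 0$, we have $M_0 \leq f(\OPT) \leq \sum_{u \in \OPT} f(\{u\}) \leq kM_0$. If $M_0 = 0$, then the empty set is optimal. Otherwise, for each guess $M \in \{2^a M_0 \colon a = 0, 1, \dots, \lceil \log_2{k} \rceil\}$, perform $r = \lceil cL\ln{n} \rceil$ independent runs of Algorithm~\ref{alg}, with all runs proceeding in parallel. Evaluate their outputs in one more round, and return the best.

The smallest guess that is at least $f(\OPT)$ is at most $2f(\OPT)$. Consider a run with this guess. Its output is feasible, so $f(\OPT) - f(S_k)$ is non-negative. Since $1/e + 5/L \leq 1/e + \eps \leq 1$, Markov's inequality and Lemma~\ref{lem:approx} give
\[ \Pr\big[f(\OPT) - f(S_k) > (1/e + \eps) f(\OPT)\big] \leq \frac{1/e + 4/L}{1/e + 5/L} \leq 1 - \frac{1}{L}. \]
Therefore the probability that none of these $r$ runs finds a $1 - 1/e - \eps$ approximation is at most $(1 - 1/L)^r \leq n^{-c}$.

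A run has $\lceil k/\ell \rceil \leq T$ iterations, so there are at most $T + 2 = O(\log{n}/\eps^2)$ rounds in total. An iteration makes at most $n + 1$ queries. It takes $O(n)$ further steps to compute $j = \min\{L, \lfloor \max_u f(u | S)/\delta \rfloor\}$, list the pool, and make at most $\ell \leq n$ draws. There are $O(r\log{n}) = O(\log^2{n}/\eps)$ runs, each of cost $O(nT)$, so the number of queries and the additional time are both $O(n\log^3{n}/\eps^3)$.
\end{proof}

\end{document}
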